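# Optimal Differentially Private Synthesis of Large Tables of Poisson Counts

Claude

*Autonomous unpublished manuscript*

**Summary.** Agencies that release small-area event counts under differential privacy need to know which mechanism is best. For a single count, geometric noise is optimal for every prior and every monotone loss, but no mechanism has this property for a table. We show that the property returns in large tables of Poisson counts, up to one scalar parameter. Under arbitrary independent priors and population sizes, every $\epsilon$-differentially private mechanism is matched, up to a vanishing error per cell, by adding independent *skewed* geometric noise. The customary symmetric noise can be worse by an arbitrarily large factor. When expected counts are bounded, we also construct a synthesizer that needs no prior and asymptotically attains the smallest possible risk, with the same $\epsilon$ and leading constant one. It does so for every prior that is exchangeable within large strata, and for hierarchical models with smooth spatial effects. Consequences include the exact minimax constant for private histograms and an instance-optimal private estimator of a discrete distribution.

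## 1 Introduction

Systems such as CDC WONDER publish death counts for thousands of counties and demographic groups. Many counts are small, so they are both sensitive and easily distorted. One response is to publish a synthetic table that satisfies differential privacy (Dwork et al., 2006). For a table $\mathbf y=(y_1,\ldots,y_I)$ with a public total, a mechanism $M$ is $\epsilon$-differentially private ($\epsilon$-DP) if
$$P\{M(\mathbf y)\in E\}\le e^{\epsilon}P\{M(\mathbf x)\in E\}\tag{1}$$
for every event $E$, whenever $\mathbf x$ is obtained from $\mathbf y$ by moving one recorded event to another cell.

Machanavajjhala et al. (2008) met this requirement with a multinomial-Dirichlet synthesizer. Quick (2019) introduced a Poisson-gamma synthesizer that accounts for unequal populations and prior rates, and Quick (2021) improved it by truncation. The 2019 paper leaves two matters open. One is whether model-based synthesis, added noise or something else is optimal. The other is how to benefit from the nonconjugate models of disease mapping (Besag et al., 1991; Quick and Waller, 2018).

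Exact optimality is well understood for one count. Ghosh et al. (2012) proved that geometric noise, followed by a suitable remapping, is best for every prior and every monotone loss. Gupte and Sundararajan (2010) and Rassouli and Varasteh (2026) give minimax versions. Brenner and Nissim (2014), however, showed that no universally optimal mechanism exists for histograms.

Results in high dimensions typically identify the optimal error up to constant or logarithmic factors (Hardt and Talwar, 2010; Fitzsimons, 2026), or optimize within a class of additive noises (Wei et al., 2026). Instance-optimal private estimators also lose such factors (Asi and Duchi, 2020; Feldman et al., 2024; Ye et al., 2025). With a few events per cell and a fixed $\epsilon$, even ignoring the data is optimal up to a constant factor, so these guarantees cannot guide the choice of mechanism.

The aim of this paper is to find the optimum itself. If neighboring tables differed by adding an event and the cells were independent, we could condition on all other cells and apply Ghosh et al. (2012). That argument fails under (1), because the total and the other cells determine the remaining count. It also fails against a competitor who knows the collection of true rates, because that knowledge makes the cells dependent. We instead prove a lower bound on the realized loss that fails with only exponentially small probability, which overcomes both difficulties.

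Section 2 describes the optimal mechanisms and a synthesizer that learns its prior from the data. Section 3 applies the results to sparse tables, dense tables and distribution estimation, and Section 4 discusses their scope. The longer proofs are in the appendices.

## 2 Methods

Let cell $i=1,\ldots,I$, with $I\ge2$, have a public population size $n_i$ and an unobserved state $\theta_i$ that determines its event rate $\lambda_i$. Usually $\theta_i=\lambda_i$. Given the states, the counts $y_i\sim\text{Pois}(n_i\lambda_i)$ are independent. We write $\pi_i$ for the marginal distribution of $y_i$. The level $\epsilon>0$ is fixed, and $C,c$ denote positive constants that depend only on $\epsilon$ unless stated otherwise.

### 2.1 Measuring utility

A user turns the release $\omega=M(\mathbf y)$ into an action $a_i$ for each cell, such as a synthetic count or an estimated rate. Any randomness of the user is included in $\omega$. The realized loss is
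$$L=\frac1I\sum_i\ell_i(\theta_i,y_i,a_i),\qquad 0\le\ell_i\le1 .$$
Actions lie in finite subsets of $\mathbb R$. No bound below depends on the sizes of these sets, so they may be arbitrarily fine grids.

Put $\bar\ell_i(v,a)=E[\ell_i(\theta_i,v,a)\mid y_i=v]$. We call the loss *monotone* if there is a nondecreasing sequence of actions $a_i^*(v)$ such that $\bar\ell_i(v,\cdot)$ is nonincreasing up to $a_i^*(v)$ and nondecreasing after it. Two families are monotone under every prior.

- *Count losses* are $g_i(a-y_i)$, with $g_i$ nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. Here $a_i^*(v)$ is the better of the actions adjacent to $v$.
- *Rate losses* are $g_i(a-\lambda_i)$, with $g_i$ convex. Here $\bar\ell_i$ is convex in $a$. Its increments in $a$ are nonincreasing in $v$, because the Poisson family has a monotone likelihood ratio.

The second family includes the squared error used by Quick (2019).

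### 2.2 The skewed geometric mechanism

For $\alpha,\beta\in(0,1)$, let $Z=X-X'$, where $X$ and $X'$ are independent with $P(X\ge k)=\alpha^k$ and $P(X'\ge k)=\beta^k$ for $k\ge0$. This is the skew discrete Laplace distribution (Kozubowski and Inusah, 2006):
$$P(Z=k)=\frac{(1-\alpha)(1-\beta)}{1-\alpha\beta}\times\begin{cases}\alpha^{k},&k\ge0,\\ \beta^{-k},&k\le0.\end{cases}$$
The mechanism releases $z_i=y_i+Z_i$, with independent copies $Z_i$. Raising a count by one multiplies the probability of any output by at most $1/\alpha$, and lowering a count multiplies it by at most $1/\beta$. Thus (1) holds when $\alpha\beta=e^{-\epsilon}$. The usual choice is $\alpha=\beta$. Unequal splits of this kind are familiar in local privacy (Wang et al., 2017; Ye and Barg, 2018).

The smallest expected loss attainable from $z_i$ is
$$R_i(\alpha,\beta)=\sum_z\min_a\sum_v\pi_i(v)P(Z=z-v)\,\bar\ell_i(v,a).$$
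Let $R(\alpha,\beta)=I^{-1}\sum_iR_i(\alpha,\beta)$, and write $R(\alpha)=R(\alpha,e^{-\epsilon}/\alpha)$.

**Theorem 1.** *Let the states be independent, with arbitrary distributions, and let $M$ be any $\epsilon$-DP mechanism. Suppose $N$ users with monotone losses act on its output. Let $L^{(k)}$ and $R^{(k)}$ be the quantities above for user $k$.*

*(a) For each $\gamma>0$ there is $c>0$, depending only on $\gamma$ and $\epsilon$, such that with probability at least $1-c^{-1}N^2e^{-cI}$ some $\alpha\in(e^{-\epsilon},1)$ satisfies*
$$L^{(k)}\ge R^{(k)}(\alpha)-\gamma\qquad\text{for all }k=1,\ldots,N.\tag{2}$$

*(b) If all $n_i\lambda_i\le B$, then for each $x>0$ the same conclusion holds with probability at least $1-e^{-x}$ and $\gamma=C\sqrt{(x+\log IN)/I}$, where $C$ depends only on $\epsilon$ and $B$.*

The mechanism $M$ may be designed with knowledge of the priors and losses. Taking $N=1$ and expectations gives
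$$\inf_{M\ \epsilon\text{-DP}}E[L]=\inf_\alpha R(\alpha)+o(1),$$
uniformly over all independent priors, population sizes and monotone losses.

For $N=e^{o(I)}$ users, an agency can draw $\alpha$ from the marginal distribution of the value in (2), independently of the data, and announce it. Every user is then served as well as by $M$, up to $o(1)$.

#### 2.2.1 Why no mechanism can do better

Fix a cell and drop its subscript. Let $w(u)=\min\{\pi(u),\pi(u+1)\}$ for $u\ge0$, and $w(-1)=0$. Given $\alpha,\beta>0$ and functions $f^\pm$ with values in $[0,1]$, define the scores
$$
\begin{aligned}
F^+(v,a)&=\frac{w(v-1)f^+(v-1,a)-\alpha^{-1}w(v)f^+(v,a)}{\pi(v)},\\
F^-(v,a)&=\frac{w(v)f^-(v,a)-\beta^{-1}w(v-1)f^-(v-1,a)}{\pi(v)}.
\end{aligned}\tag{3}
$$
A positive mean for $F^+$ indicates that some action favors a count over its predecessor by a likelihood ratio exceeding $1/\alpha$. The score $F^-$ plays the same role in the other direction. The first lemma says that beating the skewed geometric mechanism requires a positive score.

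**Lemma 1.** *Let $0<\delta\le1$ and $\alpha,\beta\in[e^{-\epsilon},e^{-\delta}]$. There is $\Lambda\ge1$, depending only on $\epsilon$ and $\delta$, with the following property. For every cell and monotone loss, there are functions $f^\pm$ and $h$, with $|h|\le C\Lambda$, such that*
$$\bar\ell(v,a)\ge h(v)-\Lambda\{F^+(v,a)+F^-(v,a)\}\ \text{ for all }v,a,\qquad E[h(y)]\ge R_i(\alpha,\beta)-3\delta .$$
*If $n_i\lambda_i\le B$, the term $3\delta$ can be dropped and $\Lambda$ depends only on $\epsilon$ and $B$.*

The second lemma says that a private mechanism cannot make both scores large in the same table.

**Lemma 2.** *Let the $y_i$ be independent and let $\omega$ be the output of an $\epsilon$-DP mechanism. Let $\alpha,\beta\ge e^{-\epsilon}/2$. Define $F^\pm_\cdot=\sum_iF_i^\pm(y_i,\omega)$ from arbitrary functions $f_i^\pm(u,\omega)\in[0,1]$. For every $\Delta>0$, each of the following events has probability at most $Ce^{-c\Delta^2/I}$:*

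*(a) $\{F^+_\cdot\ge\Delta\text{ and }F^-_\cdot\ge\Delta\}$, if $\alpha\beta\le e^{-\epsilon}$;*

*(b) $\{F^+_\cdot\ge\Delta\}$ if $\alpha=e^{-\epsilon}$, and $\{F^-_\cdot\ge\Delta\}$ if $\beta=e^{-\epsilon}$.*

The lemmas are proved in Appendices A and B. We also need a continuity property. Two geometric variables can be coupled monotonically, and they then differ with probability at most the difference of their means. Hence
$$|R(\alpha e^{\delta},\beta)-R(\alpha,\beta)|\le C\delta\quad\text{when }\alpha e^\delta\le e^{-\epsilon/4},\tag{4}$$
and likewise for $\beta$.

*Proof of Theorem 1.* Take an integer $J\ge\max(2,\epsilon)$, and set
$$\delta=\epsilon/J,\qquad\alpha_j=e^{-j\delta},\qquad\beta_j=e^{-(J+1-j)\delta},\qquad j=1,\ldots,J.$$
Apply Lemma 1 to every cell, user and pair $(\alpha_j,\beta_j)$. Substituting the user's action for $a$ makes each score a function of $(y_i,\omega)$.

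Call $j$ *high* if some user has $F_\cdot^+\ge\Delta$ at the $j$th pair, and *low* if some user has $F_\cdot^-\ge\Delta$ there. We have $\alpha_J=\beta_1=\alpha_j\beta_{j+1}=e^{-\epsilon}$. By Lemma 2, the following hold outside an event of probability $CJN^2e^{-c\Delta^2/I}$:

- $J$ is not high;
- $1$ is not low;
- there is no $j$ such that $j$ is high and $j+1$ is low.

The least $j$ that is not high is therefore not low either.

By Hoeffding's inequality, $\sum_ih_i(y_i)$ is within $\Lambda\Delta$ of its mean for all users and pairs, outside an event with a probability bound of the same form. Given $(\mathbf y,\omega)$, the states are independent and each follows its posterior given $y_i$. So we may similarly assume that $\sum_i\ell_i\ge\sum_i\bar\ell_i-\Delta$ for all users. Summing Lemma 1 over cells gives
$$L^{(k)}\ge R^{(k)}(\alpha_j,\beta_j)-3\delta-4\Lambda\Delta/I\qquad\text{for all }k.$$

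Now multiply the smaller of $\alpha_j,\beta_j$ by $e^\delta$. The result is at most $e^{-\epsilon/4}$, and the product becomes $e^{-\epsilon}$. By (4), inequality (2) holds with $\gamma=C\delta+4\Lambda\Delta/I$.

For (a), choose $J$ large and then take $\Delta$ to be a small multiple of $I$. For (b), $\Lambda$ does not depend on $J$, so take $J=I+\lceil\epsilon\rceil$ and $\Delta=C\sqrt{I(x+\log IN)}$. ∎

### 2.3 A synthesizer that needs no prior

We now learn the prior and the skew from the table, in the empirical Bayes manner of Robbins (1956) and Clayton and Kaldor (1987). Choose units so that $\lambda_i\in[0,1]$, and assume $n_i\in[1/B,B]$ for some $B\ge1$. Each cell has either a count loss or a squared error loss $c_i(a-\lambda_i)^2$, with $c_i,a\in[0,1]$.

Partition the cells into $S$ public strata, such as groups of neighboring counties. Let $m_s$ be the size of stratum $s$, let $s(i)$ be the stratum of cell $i$, and let $m=I/S$. Put $\epsilon_0=\epsilon/(4\sqrt m)$, and let $\bar v$ be the least positive integer with $\bar v!\ge m$. For a distribution $G$ of rates, let $\pi^\circ_G$ be the corresponding mixture of $\text{Pois}(\lambda/B)$ distributions. The synthesizer $M^*$ has three steps.

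1. Draw $y_i^\circ\sim\text{Bin}\{y_i,1/(Bn_i)\}$. For each stratum $s$ and each $v\le\bar v$, let $H_s(v)$ be the number of its cells with $y_i^\circ=v$, plus independent Laplace noise of scale $4/\epsilon_0$.
2. Let $\hat G_s$ minimize $\sum_{v\le\bar v}|H_s(v)/m_s-\pi_G^\circ(v)|$ over distributions $G$ on a grid in $[0,1]$ of mesh at most $1/m$. This is a linear program.
3. Treat $\hat G_{s(i)}$ as the prior for cell $i$. Choose $\alpha\beta=e^{-(\epsilon-\epsilon_0)}$ to minimize $R(\alpha,\beta)$ within $1/m$. Add the corresponding noise to $\mathbf y$, and output each cell's Bayes action.

Changing any two cells changes the counts in Step 1 by at most 4 in $\ell_1$ norm. That step is therefore $\epsilon_0$-DP, and $M^*$ is $\epsilon$-DP by composition. Privacy does not depend on any modeling assumption.

**Theorem 2.** *There are a function $r(m)=m^{-1/2+o(1)}$ and a constant $C$, depending only on $\epsilon$ and $B$, such that*
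$$E[L(M^*)]\le\inf_{M\ \epsilon\text{-DP}}E[L(M)]+r(m)+C\rho$$
*for every prior of either of the following kinds.*

*(i) The joint distribution of the rates is invariant under permutations within strata. Here $\rho=0$.*

*(ii) The rates are independent given a latent variable $\phi$, with conditional distributions $G_i$. Here $\rho=I^{-1}\sum_iE[W_1(G_i,\bar G_{s(i)})]$, where $\bar G_s$ is the average of the $G_i$ in stratum $s$ and $W_1$ is the Wasserstein distance.*

The proof is in Appendix C.

Case (i) allows arbitrary dependence between strata, including conditional autoregressive stratum effects with any hyperpriors. It also gives a guarantee for individual tables of rates. Suppose population sizes, losses and action sets are constant within strata, and take the uniform prior on the rearrangements of a fixed vector $\boldsymbol\lambda$. Then, for *every* $\boldsymbol\lambda$, $M^*$ is within $r(m)$ of the best private mechanism that is told the true rates in each stratum but not their order.

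Case (ii) covers models of the form $\lambda_i=\operatorname{link}(\phi_i+u_i)$, with a Lipschitz link into $[0,1]$, any spatial field $\phi$, and i.i.d. effects $u_i$ independent of $\phi$. There $\rho$ is at most a constant times the within-stratum average of $E|\phi_i-\phi_j|$.

## 3 Applications

### 3.1 Sparse tables

Let every count be $\text{Pois}(\mu)$ with $\mu=e^{-\epsilon/2}$, and let the loss be the fraction of cells whose synthetic count is wrong. With symmetric noise, every rule errs with probability at least
$$\min_{v\in\{0,1\}}P(y_i=v,\ z_i=1)=\mu e^{-\mu}\,\frac{1-\mu}{1+\mu}.$$
Now take $\alpha=e^{-3\epsilon/4}$ and $\beta=e^{-\epsilon/4}$, and report $\max(z_i,0)$. An error requires either $X\ge1$, or both $y_i\ge1$ and $X'\ge1$. Its probability is at most $\alpha+\mu\beta=2e^{-3\epsilon/4}$.

The ratio of the two error rates is unbounded as $\epsilon$ grows. At $\epsilon=7$, the illustrative value in Quick (2019), symmetric noise makes at least 2.6 times as many errors.

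### 3.2 Dense tables

In the worst case over tables, symmetric noise is asymptotically optimal, including its constant.

**Corollary 1.** *Over all mechanisms satisfying (1), with output in $\mathbb R^I$,*
$$\lim_{I\to\infty}\ \inf_M\ \sup_{\mathbf y}\ \frac1IE\|M(\mathbf y)-\mathbf y\|_2^2=\frac{2e^{-\epsilon/2}}{(1-e^{-\epsilon/2})^2}.$$

### 3.3 Estimating a discrete distribution

Valiant and Valiant (2016) showed that a discrete distribution can be estimated essentially as well as if it were known up to relabeling. The same is true under privacy when the number of categories is at most proportional to the sample size.

For a distribution $p$ on $I$ categories, let $\operatorname{opt}_\epsilon(p,n)$ be the infimum of $E\|\hat p-p\|_1$, averaged over all relabelings of $p$. The infimum is over $\epsilon$-DP estimators $\hat p\in\mathbb R^I$ based on $n$ independent draws, and these may be designed for this particular $p$.

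**Theorem 3.** *For every $\epsilon$ and $C_0$ there is an $\epsilon$-DP estimator satisfying*
$$E\|\hat p-p\|_1\le\operatorname{opt}_\epsilon(p,n)+o(1)\qquad(n\to\infty),$$
*uniformly over all $I\le C_0n$ and all distributions $p$ on $I$ categories.*

Corollary 1 and Theorem 3 are proved in Appendix D.

## 4 Discussion

For large tables and cellwise monotone losses, the choice of mechanism reduces to the choice of one number. Population sizes and prior rates should inform that number and the analysis of the noisy counts. Under the priors considered here, building them into the mechanism in any other way gives no first-order gain. In particular, the prior need not be conjugate or artificially informative.

The arguments also apply when neighboring tables differ by adding an event. Lemma 2(b) then follows from the counting step of Appendix B applied to one set at a time. Theorems 1–3 hold with $\alpha=\beta=e^{-\epsilon}$ in place of the optimized skew, and with $\alpha=\beta=e^{-(\epsilon-\epsilon_0)}$ in Step 3.

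The results have limits. The leading terms are exact, but the constants in the remainders are large, so we do not certify near-optimality for a particular table of a few thousand cells. Losses on regional aggregates are not covered, nor is strong dependence confined to immediately adjacent cells. Correlated noise may help in both settings. Our lower bounds apply to synthesizers that preserve the total, but $M^*$ does not enforce that constraint. Finally, we have not extended Theorem 3 to tables with far more cells than events.

## Appendix A: Proof of Lemma 1

If $\lambda=0$ almost surely, take $h=\min_a\bar\ell(0,a)$; only $v=0$ occurs and the scores vanish. Otherwise $\pi(v)>0$ for all $v$.

For an arbitrary Markov kernel $K(a\mid v)$, put
$$e_u=\sum_a\left[K(a\mid u+1)-\alpha^{-1}K(a\mid u)\right]_++\sum_a\left[K(a\mid u)-\beta^{-1}K(a\mid u+1)\right]_+ .$$
We first prove
$$R_i(\alpha,\beta)-3\delta\le\sum_{v,a}\pi(v)K(a\mid v)\bar\ell(v,a)+\Lambda\sum_uw(u)e_u.\tag{5}$$
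The argument adapts the comparison of monotone procedures in Lehmann (1988), using skewed versions of the tests of Awan and Slavković (2018).

**Extremal tests.** Let $U$ be an independent uniform variable on $(0,1)$, and let $\psi_\tau(v)=P(v+Z+U>\tau)$ for $\tau\in[-\infty,\infty]$. The density $q$ of $Z+U$ satisfies $q(x-1)=q(x)/\alpha$ for $x\ge1$ and $q(x-1)=\beta q(x)$ for $x<1$. Integrating gives
$$\psi_\tau(v+1)=T\{\psi_\tau(v)\},\qquad T(x)=\min\{x/\alpha,\ 1-\beta(1-x)\}.$$
The map $T$ is increasing and $e^\epsilon$-Lipschitz. Label the actions $1,2,\ldots$ in increasing order and set $k_b(v)=K(a>b\mid v)$. The definition of $e_v$ gives
$$k_b(v+1)\le T\{k_b(v)\}+e_v .$$

**A competing rule.** Fix $\eta\in[0,1]$. The set $\mathcal V_b=\{v:a^*(v)\le b\}$ is an initial segment of the nonnegative integers. Let $\tau_b$ be the least $\tau$ such that
$$\psi_\tau(v)\le\max\{k_b(v),\eta\}\qquad\text{for all }v\in\mathcal V_b .$$
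As $b$ increases, $\mathcal V_b$ grows and $k_b$ decreases, so $\tau_b$ is nondecreasing. The randomized rule $a'=1+\#\{b:z+U>\tau_b\}$ therefore has $P(a'>b\mid y=v)=\psi_{\tau_b}(v)$. At $y=v$, its expected loss exceeds that of $K$ by
$$\sum_b\{\bar\ell(v,b+1)-\bar\ell(v,b)\}\{\psi_{\tau_b}(v)-k_b(v)\}.\tag{6}$$

For those $b$ with $v\in\mathcal V_b$, the loss increments are nonnegative and sum to at most 1. These terms contribute at most $\eta$.

For the other $b$, the increments are nonpositive and sum to at least $-1$, so we need an upper bound on $k_b(v)-\psi_{\tau_b}(v)$. If $\mathcal V_b$ is empty, then $\psi_{\tau_b}=1$. Otherwise $\mathcal V_b$ is finite, and $\psi_{\tau_b}(v')=\max\{k_b(v'),\eta\}$ at some $v'<v$. Iterating the two recursions from $v'$ gives
$$k_b(v)-\psi_{\tau_b}(v)\le\sum_{j=1}^{v-v'}e^{\epsilon(j-1)}e_{v-j}.\tag{7}$$

**Bounded means.** Take $\eta=0$, and assume $B\ge1$ without loss of generality. Since $\pi(v+1)\le B\pi(v)/(v+1)$,
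$$\sum_{j\ge1}e^{\epsilon(j-1)}\pi(u+j)\le e^{Be^\epsilon}\pi(u+1)\le Be^{Be^\epsilon}w(u).$$
Averaging (6) over $\pi$ and using (7) proves (5), without $3\delta$ and with $\Lambda=Be^{Be^\epsilon}$.

**Arbitrary means.** Take $\eta=\delta$, $k=\lceil\delta^{-1}\log(1/\delta)\rceil+1$ and $r=2k$. Both $P(Z+U>k)$ and $P(Z+U\le-k)$ are less than $\delta$. Since $\psi_{\tau_b}(v')\ge\delta$, we get $\psi_{\tau_b}(v)\ge1-\delta$ whenever $v\ge v'+r$. Thus (6) is at most
$$2\delta+\min\Big\{1,\ e^{\epsilon r}\sum_{j=1}^{\min(r,v)}e_{v-j}\Big\}.$$

For a Poisson mass function $p$ and $v\ge j$,
$$\frac{p(v)^2}{p(v-j)}=p(v+j)\frac{(v+j)!\,(v-j)!}{(v!)^2}\le4^jp(v+j).$$
By joint convexity of $x^2/y$, every Poisson mixture satisfies $\sum_{v\ge j}\pi(v)^2/\pi(v-j)\le4^j$.

Put $\Gamma=r4^r/\delta$. By Markov's inequality, the values $v$ with $\pi(v)>\Gamma\pi(v-j)$ for some $1\le j\le\min(r,v)$ have total probability at most $\delta$. Every other $v$ has $\pi(v)\le\Gamma w(v-j)$ for all such $j$. Averaging over $\pi$ proves (5) with $\Lambda=\Gamma re^{\epsilon r}$.

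**Duality.** Write each positive part in $e_u$ as a maximum over a multiplier $f^\pm(u,a)\in[0,1]$. The right side of (5) becomes
$$\max_{f^+,f^-}\ \sum_{v,a}\pi(v)K(a\mid v)\left[\bar\ell(v,a)+\Lambda\{F^+(v,a)+F^-(v,a)\}\right].$$
The kernels and the multipliers form convex sets that are compact in the product topology. The sum is affine in each argument, and it is continuous because $|F^\pm|\le e^\epsilon$. By the minimax theorem (Sion, 1958), one choice of $f^\pm$ makes the sum at least the left side of (5) for every $K$.

Let $h(v)$ be the minimum over $a$ of the expression in square brackets. Taking $K$ to select a minimizer proves the lemma. ∎

## Appendix B: Proof of Lemma 2

We extract fair bits from the counts, as in Mineka (1973), and bound how well one release can guess them. Steinke et al. (2023) give bounds of this type when a single bit may change. Here bits may change only in pairs, and we use a counting argument. Put $\kappa=2e^\epsilon$. Since $F_i^\pm\le1$, we may assume $\Delta\le I$.

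**Part (a).** Given $(\mathbf y,\omega)$, mark the cells independently. For each $u\in\{y_i-1,y_i\}$ and each sign, cell $i$ receives the mark $(u,\pm)$ with probability $w_i(u)/\{4\pi_i(y_i)\}$. It is unmarked with the remaining probability. Given a mark $(u_i,\pm)$ alone, the bit $x_i=y_i-u_i$ is uniform on $\{0,1\}$.

Draw independent uniform variables $\zeta_i$. Let $A^\pm$ contain the cells with a mark $(u_i,\pm)$ and $\zeta_i\le f_i^\pm(u_i,\omega)$. These two sets are disjoint. Let $U_1,U_0$ count the ones and zeros in $A^+$, and let $V_1,V_0$ count those in $A^-$.

Given $(\mathbf y,\omega)$, the variables $U_1-U_0/\alpha$ and $V_0-V_1/\beta$ are sums of independent terms in $[-\kappa,1]$. Their means are $F^+_\cdot/4$ and $F^-_\cdot/4$. By Hoeffding's inequality, it suffices to bound the probability that
$$U_1-U_0/\alpha\ge\Delta/8\quad\text{and}\quad V_0-V_1/\beta\ge\Delta/8.\tag{8}$$

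Condition instead on the marks, the $\zeta_i$ and the counts in unmarked cells. The bits $\mathbf x$ are now independent and fair, and $(A^+,A^-)$ is a function of $\omega$.

Let $k=\lfloor\Delta/(32\kappa)\rfloor$. Given a triple $(\mathbf x,A^+,A^-)$ satisfying (8), form $\mathbf x'$ by changing $k$ ones in $A^+$ to zeros and $k$ zeros in $A^-$ to ones. This moves $k$ events, so (1) gives
$$P(\mathbf x,A^+,A^-)\le e^{k\epsilon}P(\mathbf x',A^+,A^-).$$
Let $\mathcal X$ be the set of triples with given values $(U_1,U_0,V_0,V_1)$ satisfying (8). Let $\mathcal X'$ be the set with values $(U_1-k,U_0+k,V_0-k,V_1+k)$. Summing over all ways of making the change gives
$$\binom{U_1}k\binom{V_0}kP(\mathcal X)\le e^{k\epsilon}\binom{U_0+k}k\binom{V_1+k}kP(\mathcal X').$$

By (8) and the choice of $k$, we have $(U_0+k)/\alpha\le U_1-k-\Delta/16$, and similarly for $V$. Therefore
$$\frac{U_0+k}{U_1-k}\le\alpha\Big(1-\frac\Delta{16I}\Big),\qquad\frac{V_1+k}{V_0-k}\le\beta\Big(1-\frac\Delta{16I}\Big).$$
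Since $\alpha\beta e^\epsilon\le1$, it follows that $P(\mathcal X)\le e^{-k\Delta/(8I)}P(\mathcal X')$. Different sets $\mathcal X$ have disjoint sets $\mathcal X'$. Hence (8) has probability at most $e^{-k\Delta/(8I)}\le Ce^{-c\Delta^2/I}$.

**Part (b).** We treat $F^+_\cdot$; the other case is symmetric. Put
$$P_\cdot=\sum_i\frac{w_i(y_i-1)}{\pi_i(y_i)},\qquad Q_\cdot=\sum_i\frac{w_i(y_i)}{\pi_i(y_i)}.$$
These are sums of independent terms in $[0,1]$, and they have a common mean $W$. Outside an event of probability $Ce^{-c\Delta^2/I}$, both are within $\Delta/(40e^\epsilon)$ of $W$. Work on the complement of that event. Since $F^+_\cdot\le P_\cdot$, we may assume $W\ge\Delta/2$.

Set $t=\Delta/(8e^\epsilon W)\le1/4$, $\alpha'=e^{-\epsilon}/(1+t)$ and $\beta'=1+t$. Replacing $\alpha$ by $\alpha'$ lowers $F^+_\cdot$ by at most $e^\epsilon tQ_\cdot\le\Delta/4$. With $f^-\equiv1$ and parameter $\beta'$,
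$$F^-_\cdot=Q_\cdot-\frac{P_\cdot}{1+t}\ge\frac{Wt}{1+t}-\frac{\Delta}{20e^\epsilon}\ge\frac\Delta{20e^\epsilon}.$$
As $\alpha'\beta'=e^{-\epsilon}$, part (a) with threshold $\Delta/(20e^\epsilon)$ completes the proof. ∎

## Appendix C: Proof of Theorem 2

Constants here may also depend on $B$. In case (i), condition on the unordered rates in each stratum, and let $G_i=\bar G_{s(i)}$ be their empirical distribution. In case (ii), condition on $\phi$.

Extend each state by $\xi_i\sim\text{Bin}(d,\lambda_i)/d$, independently given the rates. We use $d=1$ here, but the lower bound holds for each fixed $d$, with constants depending on $d$.

Replace each rate loss $g_i(a-\lambda_i)$ by $g_i(a-\xi_i)$. The new loss is monotone because $\xi_i$ is stochastically increasing in $\lambda_i$. For squared error and $d=1$, the replacement adds $c_iE[\lambda_i(1-\lambda_i)]$ to every risk, so it affects neither $M^*$ nor the comparison.

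The loss now depends only on the action and $Y_i=(y_i,\xi_i)$. Write $p_{i,\lambda}$ for the mass function of $Y_i$ given $\lambda_i=\lambda$, and let $q_{i,G}=\int p_{i,\lambda}\,dG(\lambda)$. Let $R^*=\inf_\alpha R(\alpha)$ under the priors $G_i$.

**Lower bound.** Let $P$ be the actual distribution of $(\mathbf Y,\omega)$, and let $Q$ be its distribution when the rates are drawn independently from the $G_i$. In case (ii), $P=Q$. In case (i), we bound their divergence by the method of Stam (1978).

Reveal the rates of one stratum in order. When $j$ remain, their empirical distribution $G'$ is that of a random subset of size $j$. The variance bound for sampling without replacement gives, for the next cell $i$,
$$E\,\chi^2(q_{i,G'}\,\|\,q_{i,G_i})\le\frac1j\sum_Y\frac{\int p_{i,\lambda}(Y)^2\,dG_i(\lambda)}{q_{i,G_i}(Y)}\le\frac1j\sum_Y\sup_\lambda p_{i,\lambda}(Y)\le\frac{(d+1)e^B}j .$$
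The chain rule, convexity and $\mathrm{KL}\le\chi^2$ give
$$\mathrm{KL}(P\|Q)\le C\sum_s\log(em_s)\le CS\log(em).$$

Put $D=(R^*-L)_+$. Theorem 1(b) implies $E_Q[e^{cID^2}]\le2\sqrt I$. By the variational inequality for relative entropy,
$$cI\,E_P[D^2]\le\mathrm{KL}(P\|Q)+\log(2\sqrt I).$$
Since $\log I\le S\log(em)$, every $\epsilon$-DP mechanism satisfies
$$E_P[L]\ge R^*-C\sqrt{\log(em)/m}.\tag{9}$$

**Accuracy of the fitted priors.** The thinned count $y_i^\circ$ is $\text{Pois}(\lambda_i/B)$. In both cases, therefore, $H_s(v)/m_s$ estimates $\pi^\circ_{\bar G_s}(v)$ with mean absolute error at most $m_s^{-1/2}+4/(\epsilon_0m_s)$. Step 2 and the triangle inequality give
$$E\sum_{v\le\bar v}|\pi^\circ_{\hat G_s}(v)-\pi^\circ_{\bar G_s}(v)|\le2(\bar v+1)\Big(m_s^{-1/2}+\frac4{\epsilon_0m_s}\Big)+\frac2m.\tag{10}$$

Expand $e^{\lambda/B}p_{i,\lambda}(Y)=\sum_vb_v(Y)\lambda^v$. The sums $\sum_Y|b_v(Y)|$ are at most the coefficients of $e^{3B\lambda}(1+2\lambda)$, and hence at most $(5B)^v/v!$. Since $q_{i,G}(Y)=\sum_vb_v(Y)\,v!\,B^v\pi_G^\circ(v)$,
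$$\|q_{i,G}-q_{i,G'}\|_1\le\sum_v(5B^2)^v|\pi^\circ_G(v)-\pi^\circ_{G'}(v)|.$$
As $\pi_G^\circ(v)\le1/v!$, the terms with $v>\bar v$ sum to at most $C(5B^2)^{\bar v}/m$. Also $\bar v=o(\log m)$, so $(5B^2)^{\bar v}=m^{o(1)}$.

Finally, $\lambda\mapsto p_{i,\lambda}$ is $C$-Lipschitz in $\ell_1$. Combining these facts with (10) and $\sum_s\sqrt{m_s}\le I/\sqrt m$ gives
$$\mathcal E:=\frac1I\sum_iE\|q_{i,\hat G_{s(i)}}-q_{i,G_i}\|_1\le m^{-1/2+o(1)}+\frac CI\sum_iW_1(G_i,\bar G_{s(i)}).\tag{11}$$

**Upper bound.** We use privacy to control the reuse of data, as in Dwork et al. (2015). Condition on two different values of $(\lambda_i,Y_i)$. The resulting tables can be coupled to differ in at most two cells: exchange two rates in case (i), or change only cell $i$ in case (ii).

The conditional distributions of $H$ are therefore within a factor $e^{\epsilon_0}$. Treating $H$ as independent of $Y_i$ changes the expected loss in cell $i$ by at most $C\epsilon_0$.

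For any fixed noise distribution and rule, changing the distribution of $Y_i$ changes the risk by at most the $\ell_1$ distance. Apply this once to pass to the fitted priors and, after using the optimality in Step 3, once to return. This gives
$$E[L(M^*)]\le\inf_{\alpha\beta=e^{-(\epsilon-\epsilon_0)}}R(\alpha,\beta)+2\mathcal E+\frac1m+C\epsilon_0 .$$
By (4), the infimum is at most $R^*+C\epsilon_0$. Combine this with (9) and (11), and average over the initial conditioning. ∎

## Appendix D: Proofs for Section 3

### Proof of Corollary 1

We have $\operatorname{Var}Z=\nu(\alpha)+\nu(\beta)$, where $\nu(e^{-s})=1/\{4\sinh^2(s/2)\}$ is convex in $s$. Subject to $\alpha\beta=e^{-\epsilon}$, the variance is smallest at $\alpha=\beta$. There it equals the stated limit, which we call $\sigma^2$. Symmetric noise thus gives the upper bound.

For the lower bound, take independent $\text{Pois}(\mu)$ counts and the loss $\min\{(a-y_i)^2,A\}$. Clipping and rounding actions to a sufficiently large, fine grid increases the risk by an arbitrarily small amount, uniformly in $I$. After rescaling the loss, Theorem 1(a) bounds the lower limit of the minimax risk from below by $\inf_\alpha R(\alpha)$.

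Choose $\alpha_0<1$ with $\nu(\alpha_0)\ge\sigma^2$. A geometric variable with a larger parameter is the sum of one with parameter $\alpha_0$ and an independent variable. Capping both parameters at $\alpha_0$ can therefore only lower $R$, and it leaves $\operatorname{Var}Z\ge\sigma^2$.

On this compact range, $y_i+Z$ and $Z$ become independent in total variation as $\mu\to\infty$, uniformly in the parameters. Hence
$$R\ge\inf_bE\min\{(Z-b)^2,A\}-o(1).$$
As $A\to\infty$, the infimum on the right tends uniformly to $\operatorname{Var}Z$. ∎

### Proof of Theorem 3

A noisy histogram has $\ell_1$ error $O(\sqrt{I/n}+I/n)$. It therefore suffices to treat $n/C_1\le I\le C_0n$ for each fixed $C_1$, and then let $C_1$ grow slowly.

**Reduction to Poisson counts.** For the upper bound, retain a $\text{Pois}(n-n^{2/3})$ number of records, and output zero if there are too few. For the lower bound, an estimator for $n$ records can be run on a random subsample of a Poisson table with expected total $n+n^{2/3}$, again outputting zero if there are too few. Both reductions preserve (1) and cost $o(1)$.

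Let $G_n$ be the empirical distribution of the cell means $\mu_i$. In either reduction it belongs to the weakly compact set $\mathcal G$ of distributions on $[0,\infty)$ with mean at most $2C_1$, and the two versions have the same weak limits. For a finite measure $G$, define
$$\varrho(G)=\inf_{\alpha\beta=e^{-\epsilon}}\ \inf_{a(\cdot)}\int E_\mu|a(y+Z)-\mu|\,dG(\mu).$$
By compactness, it is enough to show that along any sequence with $G_n\to G$, the error per cell is at least $\varrho(G)-o(1)$ for every competitor and at most $\varrho(G)+o(1)$ for our estimator.

**Lower bound.** Choose a large $B$ that is not an atom of $G$. Condition on the positions, means and counts of the cells with $\mu_i>B$. The mechanism is $\epsilon$-DP in the remaining cells, whose means are randomly permuted.

Apply (9) to these cells, with $S=1$, $n_i=B$ and absolute error on a fine grid. Replacing $\lambda_i$ by $\xi_i$ changes that loss by at most $d^{-1/2}$ in expectation. Letting $n$ and then $d$ tend to infinity shows that the error per cell is at least $\varrho(G_n|_{[0,B]})-o(1)$.

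Rules with values in $[0,B]$ have uniformly bounded and uniformly Lipschitz risk functions on $[0,B]$. So this quantity converges to $\varrho(G|_{[0,B]})$. Applying such a rule also to the larger means shows that
$$\varrho(G|_{[0,B]})\ge\varrho(G)-\int_{\mu>B}\mu\,dG .$$
Now let $B\to\infty$.

**Upper bound.** Run Steps 1 and 2 with $S=1$, without thinning, and fit a mixture of $\text{Pois}(\mu)$ distributions over $\mathcal G$. The fitted and true mixtures become close in $\ell_1$: the argument for (10) controls $v\le\bar v$, and Markov's inequality controls the tails. The map from $G$ to its Poisson mixture is continuous and injective on the compact set $\mathcal G$. Hence $\hat G$ is uniformly consistent in the weak topology.

Let $\mathcal D_B$ consist of triples $(\alpha,\beta,a(\cdot))$ with $\alpha,\beta\le1-1/B$, $a(z)\in[0,B]$ for $z\le B$, and $a(z)=z$ for $z>B$. These classes increase with $B$. For fixed $B$, their risk functions are uniformly Lipschitz in $(\mu,\alpha,\beta)$ and bounded by $C_B(1+\sqrt\mu)$. Their integrated risks are therefore equicontinuous on $\mathcal G$.

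Use a member of $\mathcal D_B$ with $\alpha\beta=e^{-(\epsilon-\epsilon_0)}$ whose risk under $\hat G$ is within $1/I$ of the minimum. Conditioning on $y_i$ changes the distribution of $H$ by a factor of at most $e^{\epsilon_0}$. So the error per cell exceeds the minimum risk in this class under $G_n$ by $o(1)$, uniformly in $p$. This remains true if $B=B_n\to\infty$ slowly enough.

Finally, take parameters and a nonnegative rule whose risk under $G$ is close to $\varrho(G)$. Clip the rule to $[0,B']$ for $z\le B'$, and set it equal to $z$ otherwise. By dominated convergence, its risk changes arbitrarily little for large fixed $B'$. After $\alpha$ is multiplied by $e^{\epsilon_0}$, the resulting triple is available to our estimator for all large $n$. Its risk under $G_n$ converges to the risk of the clipped rule under $G$. The error per cell is thus at most $\varrho(G)+o(1)$.

Dividing the estimated means by $n-n^{2/3}$ gives $\hat p$. Since $I/n\le C_0$, the theorem follows. ∎
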